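\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof that large out-degree forces long directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Keevash proved that minimum out-degree $\delta$ and girth $g$ force a directed path
of length $2\delta(1-\frac1g)$, with the better bounds $1.5\delta$ for $g\ge3$ and $1.6535\delta$ for $g\ge4$.
Their proof relies on two approximate forms of the Caccetta--H\"aggkvist Conjecture,
one of them obtained by flag algebras. We give a short proof from first principles.
It yields a path of length $2\delta$ whenever $g\ge3$, and so also simplifies the recent proofs
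of Thomass\'e's conjecture for oriented graphs by Brukhman and by Cheng and Folz.
\end{abstract}

\section{Introduction}

According to the Caccetta--H\"aggkvist Conjecture \cite{CH}, minimum out-degree $\delta$
in an $n$-vertex digraph should force girth at most $\lceil n/\delta\rceil$.
Thomass\'e asked for more, namely a directed path of length $\delta(g-1)$ when the girth is $g$.
This fails for even $g\ge4$, as shown by Bai and Manoussakis \cite{BM}, and in fact for all $g\ge4$,
as shown by Cheng and Keevash \cite{CK}. The main positive result of \cite{CK} (Theorems 3 and 4 there)
is the following lower bound on the length $\ell(D)$ of a longest directed path.

\begin{theorem}\label{thm:CK}
If $D$ is a digraph with girth $g$ and $\delta^+(D)\ge\delta$ then $\ell(D)\ge2\delta(1-\frac1g)$.
Moreover, $\ell(D)\ge1.5\delta$ if $g\ge3$, and $\ell(D)\ge1.6535\delta$ if $g\ge4$.
\end{theorem}

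The proof in \cite{CK} analyses a longest path to find a small subgraph of large minimum out-degree,
and then needs a short cycle in that subgraph. The cycle is supplied by a theorem of
Chv\'atal and Szemer\'edi \cite{CS} and, for the constant $1.6535$, by a flag algebra computation of
Hladk\'y, Kr\'al' and Norin \cite{HKN}.

Theorem \ref{thm:CK} also follows from Thomass\'e's conjecture for oriented graphs.
This was recently proved asymptotically by Ren, Xue and Yang \cite{RXY},
and then exactly by Brukhman \cite{Br} and by Cheng and Folz \cite{CF}.

\begin{theorem}\label{thm:main}
Every oriented graph $D$ satisfies $\ell(D)\ge2\delta^+(D)$.
\end{theorem}

The proofs in \cite{Br,CF} need no results on short cycles, but each takes several pages.
In this note we prove Theorem \ref{thm:main}, and hence Theorem \ref{thm:CK},
by one counting lemma and two short claims. No outside result is used.

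Our argument is closest to that of \cite{CF} and owes several ideas to earlier work.
Both \cite{Br} and \cite{CF} work with a path together with disjoint cycles, set aside a shortest cycle
of an extremal such system, and use rotations that create only longer cycles.
Rotations go back to P\'osa \cite{Posa}; see Lo and Patel \cite{LP} for a directed version.
Lemma \ref{lem:key} below is a simplified form of the counts in \cite[Lemma 2]{Br} and \cite[Claims 3.2 and 3.3]{CF}.
The use of two paths entering one vertex, and the final induction on two vertex sets,
come from \cite[Lemmas 3.1 and 4.1]{CF}.

The new ingredient is the minimal set $U$ of Section \ref{sec:key}.
In \cite{CF} the rotation argument is applied under two different hypotheses to two successive extremal systems,
with a proof of strong connectivity in between. In \cite{Br} it is followed by rotations of
two-path systems and a count of intervals on cycles. Choosing $U$ first makes these steps unnecessary:
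one extremal family of cycles and one application of the lemma suffice.

\subsection{Notation}

Digraphs are finite and non-empty, with no loops or parallel arcs, and are \emph{oriented} if they have no $2$-cycles.
Paths and cycles are directed. Their length counts arcs, whereas $|P|$ counts the vertices of $P$.
We concatenate paths by juxtaposition. For a vertex set $X$, we write $d^+(v,X)$ for the number of
out-neighbours of $v$ in $X$, and $N^+(X)$ for the set of vertices outside $X$ with an in-neighbour in $X$.

To \emph{open} a cycle at $h$ is to turn it into a path starting at $h$, by deleting the arc entering $h$.
Note that any vertex $w$ reachable from a cycle $C$ is the last vertex of a path with at least $|C|$ vertices:
take a shortest path from $C$ to $w$ and precede it by the rest of $C$.

A \emph{packing} $(P,\cC)$ consists of a path $P$, possibly empty, and a family $\cC$ of cycles, all vertex-disjoint.
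In a packing we allow a single vertex as a \emph{trivial} cycle, of length $1$.
The \emph{end} of a packing is the last vertex of its path.

\section{The key lemma}\label{sec:key}

In this section we derive both theorems from the following lemma.
It rearranges a packing so that the end sends arcs to at most half of its vertices,
up to an error that depends on the lengths of the new cycles we permit.

\begin{lemma}\label{lem:key}
Let $k\ge1$ and let $F$ be a packing in an oriented graph, with vertex set $X$, whose path starts at $s$.
Then there is a packing with vertex set $X$ in which every cycle not in $F$ has length greater than $k$,
and whose path $P$ runs from $s$ to a vertex $v$ with
\[ 2d^+(v,X)<|X|+\min\{k,|P|\}. \]
\end{lemma}

We will pay for the error by keeping a cycle of length $k$ in reserve.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be a counterexample with fewest vertices and let $\delta=\delta^+(D)$,
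so that no path has more than $2\delta$ vertices. Being oriented, $D$ has more than $2\delta$ vertices,
so some packing does too (use trivial cycles). Among such packings choose $F_0$ with as few cycles
of length $1$ as possible, then as few of length $2$, and so on.
It cannot be just a path, so it has a shortest cycle $K$, of length $k$ say.

Call a packing \emph{good} if it has no cycle of length less than $k$, and has fewer cycles of length $k$ than $F_0$ does.
A packing stays good if we change its path, remove cycles, or add cycles of length greater than $k$.
By the choice of $F_0$,
\begin{equation}\label{eq:good}
\text{every good packing has at most $2\delta$ vertices.}
\end{equation}

For a vertex set $U\supseteq V(K)$, a \emph{$U$-packing} is a good packing in $D-U$ that covers $N^+(U)$
and has more than $2\delta-k$ vertices. For example, $F_0-K$ is a $U$-packing when $U$ is the set of vertices it misses.
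Fix a minimal set $U\supseteq V(K)$ for which a $U$-packing exists.

\begin{claim}\label{clm:U}
Every vertex of $U$ is the last vertex of a path in $D[U]$ with at least $k$ vertices.
Every $U$-packing has a non-empty path, and its end has no out-neighbour in $U$.
\end{claim}

\begin{proof}
The set $U'$ of vertices reachable from $K$ in $D[U]$ has $N^+(U')\subseteq N^+(U)$,
so $U'=U$ by minimality. This gives the first statement.
If a $U$-packing had an empty path, or its end had an out-neighbour on $K$,
then opening $K$ and appending it to the path would contradict \eqref{eq:good}.
If the end had an out-neighbour $h\in U\setminus V(K)$, then appending $h$ would give
a $(U\setminus\{h\})$-packing, contrary to minimality.
\end{proof}

Now choose a $U$-packing whose cycles cover as many vertices as possible.
Let $\cC$ be its family of cycles and $E$ the set of vertices they cover.

\begin{claim}\label{clm:miss}
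If $(Y,\cC)$ is a $U$-packing with end $y$, then no vertex of $N^+(U)$ lies on $Y$ or is an out-neighbour of $y$.
\end{claim}

\begin{proof}
Suppose that $s$ is such a vertex. If $s$ is not on $Y$ then $s\in E$, and we open its cycle at $s$ and append it to $Y$.
In either case we have a $U$-packing that covers $E$ and whose path begins with $Qs$,
where $Q$ is a possibly empty path disjoint from $E$.
Among all $U$-packings whose path begins with $Qs$, take one with the most vertices,
and let $X$ be the set of its vertices not on $Q$. Then $|X|\ge|E|$.
Applying Lemma \ref{lem:key} to the part on $X$, we may assume that its path is $QP$,
where $P$ runs from $s$ to a vertex $v$ with $2d^+(v,X)<|X|+\min\{k,|P|\}$.

By Claim \ref{clm:U} and maximality, every out-neighbour of $v$ lies in $X$ or on $Q$.
Let $H$ be the shortest final segment of $Q$ containing those on $Q$; it may be empty.
Claim \ref{clm:U} also gives a path $T$ in $D[U]$ with $|T|\ge k$ that ends at an in-neighbour of $s$.
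Replacing $QP$ by the path $TPH$, we see from \eqref{eq:good} that
\[ k+|X|+|H|\le2\delta. \]
If $H$ is non-empty then $HP$ closes to a cycle. This cycle has length at most $k$,
as otherwise splitting it off from $QP$ would give a $U$-packing with $|X|+|H|>|E|$ vertices on cycles.
So $\min\{k,|P|\}+|H|\le k$, whether or not $H$ is empty. We reach the contradiction
\[ 2\delta\le2d^+(v,X)+2|H|<|X|+\min\{k,|P|\}+2|H|\le|X|+k+|H|\le2\delta. \qedhere \]
\end{proof}

Put $m=2\delta-|E|$. By \eqref{eq:good}, paths in $D-E$ have at most $m$ vertices. So by the minimality of $D$,
\begin{equation}\label{eq:ind}
\delta^+(D[Z])<m/2\quad\text{for every non-empty $Z\subsetneq V(D)$ disjoint from $E$.}
\end{equation}
Claim \ref{clm:miss} gives $N^+(U)\subseteq E$, and \eqref{eq:ind} with $Z=U$ gives $|N^+(U)|>\delta-m/2=|E|/2$.

Let $D'=D-(E\cup U)$. Any path in $D'$ with more than $m-k$ vertices forms a $U$-packing with $\cC$.
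By the two claims, its last vertex has no out-neighbour in $U\cup N^+(U)$,
and so has more than $\delta-|E|/2=m/2$ out-neighbours in $D'$.

The path of our chosen $U$-packing is such a path, and hence so is a longest path in $D'$.
The last vertex of the latter has more than $m/2$ out-neighbours on it,
so some final segment closes to a cycle $J$ with $|J|>m/2$.
We have $|J|\le k$, as otherwise splitting off $J$ would contradict the choice of $\cC$. Hence $|J|>m/2>m-k$.
Finally, let $Z$ be the set of vertices reachable from $J$ in $D'$.
Each of them is the last vertex of a path in $D'$ with at least $|J|$ vertices,
so has more than $m/2$ out-neighbours in $D'$, all of which lie in $Z$. This contradicts \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CK}]
If $g\ge3$ then $D$ is oriented, and Theorem \ref{thm:main} gives $\ell(D)\ge2\delta$, which implies all three bounds.
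If $g=2$ we need only $\ell(D)\ge\delta$, which holds because a longest path contains every out-neighbour of its last vertex.
\end{proof}

\section{Proof of the key lemma}

Consider any packing with vertex set $X$ whose path starts at $s$, and let $v$ be its end.
Write $w^+$ for the successor of $w$ on its path or cycle, where $v^+=s$, and $w^+=w$ on a trivial cycle.
Thus $w\mapsto w^+$ is a permutation of $X$.
If $w\ne v$ and $vw^+$ is an arc, then exchanging the successors of $v$ and $w$ gives another such packing, with end $w$.
Indeed, if $w$ is on a cycle then that cycle is opened and appended to the path,
and if $w$ is on the path then the segment after $w$ becomes a cycle.
We call this exchange a \emph{rotation}, unless it creates a cycle of length at most $k$.

Let $\cF$ consist of all packings obtainable from $F$ by zero or more rotations, and let $R$ be the set of their ends.
Each of these rotations exchanges the successors of two vertices of $R$,
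so the set $R^+=\{w^+:w\in R\}$ is the same for all members of $\cF$.
Let $I=R\cap R^+$ and choose $v\in R$ with $d^+(v,I)\le|I|/2$.
Any $v$ will do if $I$ is empty, and otherwise $I$ contains such a vertex, as it induces an oriented graph.
Since $|R|=|R^+|$, we have
\begin{equation}\label{eq:in}
2d^+(v,R^+)\le2|R^+\setminus I|+|I|=|R\cup R^+|.
\end{equation}

Fix a member of $\cF$ whose path $P=p_1\cdots p_n$ ends at $v$, and take successors in this packing.
Let $B$ be the set of $w\in X\setminus R$ for which $vw^+$ is an arc, so that $|B|=d^+(v,X\setminus R^+)$.
No $w\in B$ gives a rotation, since $w\notin R$.
So $w=p_i$ for some $i$, where the cycle $p_{i+1}\cdots p_np_{i+1}$ has length $n-i\le k$; also $n-i\ge3$, as the graph is oriented.
Therefore $B\cup B^+$ consists of vertices $p_i$ with $n-k\le i\le n-2$, and there are fewer than $\min\{k,n\}$ of these.
Moreover $B\cap B^+$ is disjoint from both $R$ and $R^+$. Hence
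\begin{equation}\label{eq:out}
2d^+(v,X\setminus R^+)=|B\cup B^+|+|B\cap B^+|<\min\{k,n\}+|X|-|R\cup R^+|.
\end{equation}
Adding \eqref{eq:in} and \eqref{eq:out} proves Lemma \ref{lem:key}. \qed

\section{Concluding remarks}

Regular tournaments show that Theorem \ref{thm:main} is sharp.
Cheng and Folz \cite{CF} prove in addition that their disjoint unions are the only extremal examples;
we have not pursued this refinement.

Our proof uses the girth only to exclude $2$-cycles.
It therefore gives no information on the conjecture in \cite{CK} that $\ell(D)$ is at least
a constant multiple of the product of the girth and the minimum out-degree,
nor on the bound proved there for almost-regular digraphs.

\begin{thebibliography}{99}

\bibitem{BM} Y.~Bai and Y.~Manoussakis, On the number of vertex-disjoint cycles in digraphs,
\emph{SIAM J. Discrete Math.} 33 (2019), 2444--2451.

\bibitem{Br} J.~Brukhman, An elementary proof of Thomass\'e's directed path conjecture,
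arXiv:2612.09406 (2026).

\bibitem{CH} L.~Caccetta and R.~H\"aggkvist, On minimal digraphs with given girth,
\emph{Congr. Numer.} 21 (1978), 181--187.

\bibitem{CF} Y.~Cheng and F.~Folz, A proof of Thomass\'e's conjecture on long directed paths,
arXiv:2612.21328 (2026).

\bibitem{CK} Y.~Cheng and P.~Keevash, On the length of directed paths in digraphs,
\emph{SIAM J. Discrete Math.} 38 (2024), 3134--3139; arXiv:2402.16776.

\bibitem{CS} V.~Chv\'atal and E.~Szemer\'edi, Short cycles in directed graphs,
\emph{J. Combin. Theory Ser. B} 35 (1983), 323--327.

\bibitem{HKN} J.~Hladk\'y, D.~Kr\'al' and S.~Norin, Counting flags in triangle-free digraphs,
\emph{Combinatorica} 37 (2017), 49--76.

\bibitem{LP} A.~Lo and V.~Patel, Hamilton cycles in sparse robustly expanding digraphs,
\emph{Electron. J. Combin.} 25 (2018), Paper P3.44.

\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs,
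\emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{RXY} X.~Ren, Y.~Xue and A.~Yang, An asymptotic form of Thomass\'e's directed path conjecture,
arXiv:2611.29486 (2026).

\end{thebibliography}

\end{document}
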